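\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\Delta}
\newcommand{\ex}{\mathrm{Ex}}
\newcommand{\pr}{\mathbb{P}}

\title{Maximum degree in minor-closed classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gim\'enez, Mitsche and Noy found the order of the maximum degree $\D_n$ of a random $n$-vertex graph with no $C_m$ minor for $m\le 7$, by classifying the blocks of such graphs. We give a short proof of this and of their other bounds on $\D_n$, with no classification. The proof works for all $m$ and gives the leading constant: for $m\ge5$, $\D_n$ is asymptotic to $\log n/\log^{(\ell+1)}n$, where $\ell=\lfloor (m-1)/2\rfloor$.
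\end{abstract}

\section{Introduction}

Let $\G=\ex(H_1,\dots,H_p)$ be the class of labelled graphs having none of $H_1,\dots,H_p$ as a minor. The $H_i$ are always assumed to be 2-connected. Thus $\G$ contains all forests, and a graph lies in $\G$ exactly when all its blocks do. We write $\G_n$ for the members of $\G$ on $[n]=\{1,\dots,n\}$, and $\D_n$ for the maximum degree of a uniformly random member of $\G_n$. The abbreviation w.h.p.\ means with probability tending to 1 as $n\to\infty$. Logarithms are natural, and $\log^{(i)}$ is the $i$th iterate of $\log$.

For random trees, $\D_n$ is asymptotic to $\log n/\log\log n$, a result going back to Moon~\cite{moon}. For planar graphs it has order $\log n$, as shown by McDiarmid and Reed~\cite{MR}. The leading constant was later found for outerplanar and series-parallel graphs~\cite{DGN} and for planar graphs~\cite{DGNPS}.

Gim\'enez, Mitsche and Noy~\cite{GMN} discovered that excluding a cycle produces other orders of magnitude. They proved lower bounds for general $\G$, and matching upper bounds for $\ex(C_m)$ with $4\le m\le7$, up to a constant factor when $m=6,7$. For the upper bounds they list the possible blocks and design a switching for each type of block. McDiarmid and Scott~\cite{MS} bounded the number of blocks at a vertex by means of Pr\"ufer codes. This gives a short proof for $\ex(C_4)$, whose blocks have at most three vertices, but does not control the degree inside a large block.

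Like~\cite{MR,GMN}, we argue by double counting. What shortens the proof is that one family of forests governs both bounds. The \emph{cone} of a graph is obtained by adding a vertex joined to all the others; a \emph{fan} is the cone of a path. Fix $m\ge3$, and call a forest \emph{short} if each of its paths has at most $m-2$ vertices, that is, if its cone is in $\ex(C_m)$. Let $f_s$ be the number of short forests on $[s]$. We prove that in $\ex(C_m)$, for some constant $K$,
$$
\pr(\D_n<s)\le \frac{K^s\,s!}{n f_s}
\qquad\hbox{and}\qquad
\pr(\D_n\ge k)\le n\sum_{s\ge k}\frac{K^s f_s}{s!}.
$$
The first inequality comes from attaching the cone of a short forest. For the second we replace all the blocks at a vertex by a single path, and record what was removed by a depth-first search tree, in which the neighbours of the vertex span a short forest. It then only remains to estimate $f_s$.

To state the results, put
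$$
\ell=\Big\lfloor \frac{m-1}{2}\Big\rfloor,\qquad
c_m=\begin{cases}2&\hbox{if } m=4,\\ 1&\hbox{otherwise,}\end{cases}\qquad
D_m(n)=c_m\,\frac{\log n}{\log^{(\ell+1)}n}.
$$
The following hold w.h.p., for every $\epsilon>0$ and a constant $c>0$ depending on the class.
\begin{itemize}
\item In $\ex(C_m)$,
$$
(1-\epsilon)D_m(n)\le \D_n\le(1+\epsilon)D_m(n).
$$
Here $D_m(n)$ equals $2\log n/\log\log n$ for $m=4$, equals $\log n/\log\log\log n$ for $m=5,6$, and equals $\log n/\log\log\log\log n$ for $m=7,8$.
\item If every $H_i$ has a $C_m$ minor, then $\D_n\ge(1-\epsilon)D_m(n)$.
\item If no $H_i$ is a minor of a fan, then $\D_n\ge c\log n$.
\item For outerplanar graphs, $c\log n\le\D_n\le 4\log n$.
\end{itemize}
These statements contain all the main results of~\cite{GMN}. The first one also proves the first two conjectures of that paper, which predict the order of $\D_n$ for every excluded cycle.

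Section~\ref{sec:lower} contains the lower bounds and the estimate of $f_s$. In Section~\ref{sec:blocks} we count the possible unions of blocks at a vertex in $\ex(C_m)$. The upper bounds follow in Section~\ref{sec:upper}, and Section~\ref{sec:end} lists some questions.

\section{Lower bounds}\label{sec:lower}

McDiarmid~\cite{colin} proved that $|\G_n|/(n|\G_{n-1}|)$ tends to a finite positive limit whenever the excluded minors are 2-connected. We use only the following consequence.

\begin{lem}[\cite{colin}]\label{lem:ratio}
There is a constant $\Gamma\ge1$ such that $|\G_n|\le\Gamma n|\G_{n-1}|$ for all $n\ge2$.
\end{lem}

This is weaker than the result that~\cite{GMN} quotes from the same source, namely that w.h.p.\ a positive proportion of the vertices have degree one. Indeed, at most $(n-1)|\G_{n-1}|$ graphs in $\G_n$ have a given vertex of degree one. For $\ex(C_m)$ no citation is needed; see the remark after Theorem~\ref{th:upper}.

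The next lemma is a version of the construction in~\cite{GMN} that adds new vertices instead of moving old ones.

\begin{lem}\label{lem:cone}
Let $\F$ be a nonempty set of graphs on $[s]$ whose cones belong to $\G$. Then
$$
\pr(\D_n<s)\le\frac{(8\Gamma)^s\,s!}{n\,|\F|}.
$$
\end{lem}

\begin{proof}
Let $\B_n$ consist of the graphs in $\G_n$ with maximum degree less than $s$. Choose $G\in\B_n$ and an $s$-subset $S$ of $[n+s]$. Place a member of $\F$ on $S$ and place $G$ on the other $n$ labels, preserving the order of the labels in both cases. Then choose $u\notin S$ and join it to all of $S$. The resulting graph $G'$ consists of $G$ and a cone sharing one vertex, so $G'\in\G_{n+s}$.

All the choices can be recovered from $G'$, $u$ and $S$. The vertices of degree at least $s$ in $G'$ lie in $S\cup\{u\}$ and include $u$, so there are at most $s+1$ candidates for $u$. Also, $S$ is a subset of the at most $2s-1$ neighbours of $u$. Hence each $G'$ arises at most $(s+1)2^{2s-1}\le8^s$ times, and by Lemma~\ref{lem:ratio}
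\[
|\B_n|\binom{n+s}{s}|\F|\,n\le 8^s|\G_{n+s}|\le(8\Gamma)^s\frac{(n+s)!}{n!}|\G_n|.\qedhere
\]
\end{proof}

We now count short forests. Let $t_h(x)$ be the exponential generating function of rooted labelled trees with at most $h$ levels, the root being on level 1. As is well known~\cite{RS},
$$
t_1(x)=x,\qquad t_{h+1}(x)=xe^{t_h(x)}.
$$
In particular $t_h(x)$ is finite for every $x$. The layered forests in the next proof are a variant of those in~\cite{GMN}.

\begin{lem}\label{lem:forests}
As $s\to\infty$, we have $\log(s!/f_s)=c_m^{-1}\,s\log^{(\ell)}s+O(s)$.
\end{lem}

\begin{proof}
For $m=3$ we have $f_s=1$. For $m=4$ short forests are matchings, so $\lfloor s/2\rfloor!\le f_s\le2^ss^{s/2}$. Both cases follow from Stirling's formula. Assume now that $m\ge5$ and $s$ is large, and write $L_i=\log^{(i)}s$, with $L_0=s$.

To bound $f_s$ from below, let $n_i=\lceil s/L_i\rceil$ for $0\le i<\ell$, and let $n_\ell=s-(n_1+\dots+n_{\ell-1})>0$. Split $[s]$ into levels of sizes $n_1,\dots,n_\ell$, and give each vertex on level $i\ge2$ a parent on level $i-1$. The paths of this forest have at most $2\ell-1\le m-2$ vertices, so it is short. Each forest arises at most $2^s$ times, because the first level determines the others. Since $n_0=1$, $n_i!\le s^{n_i}$ and $n_{i-1}/s\ge1/L_{i-1}$, we get
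$$
\frac{2^sf_s}{s!}\ge\prod_{i=1}^{\ell}\frac{n_{i-1}^{n_i}}{n_i!}
\ge\exp\Big(-\sum_{i=1}^{\ell}n_iL_i\Big)\ge\exp(-sL_\ell-2\ell s).
$$

To bound $f_s$ from above, consider a short tree with at least two vertices. A longest path in it has at most $m-2\le2\ell$ vertices. Deleting a middle edge of this path leaves two trees, each with at most $\ell$ levels when rooted at its end of the edge. Therefore
$$
f_s\,x^s/s!\le\exp\big(x+t_\ell(x)^2\big)\qquad\hbox{for all }x>0.
$$
Choose $x$ with $t_\ell(x)=\sqrt s$. Then $1\le x\le\sqrt s$, so the right-hand side is at most $e^{2s}$. Moreover $\log t_{h+1}(x)=t_h(x)+\log x\le2t_h(x)$ for every $h$. Applying this $\ell-1$ times gives $x=t_1(x)=\Omega(L_{\ell-1})$. Hence $f_s/s!\le e^{2s}x^{-s}\le\exp(-sL_\ell+O(s))$.
\end{proof}

If $s\sim\lambda D_m(n)$ for a constant $\lambda>0$, then $s=o(\log n)$ and $\log^{(\ell)}s\sim\log^{(\ell+1)}n$. So in this case
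\begin{equation}\label{eq:scale}
c_m^{-1}\,s\log^{(\ell)}s+O(s)=(\lambda+o(1))\log n.
\end{equation}

\begin{thm}\label{th:lower}
Let $\G=\ex(H_1,\dots,H_p)$, with all the $H_i$ 2-connected.
\begin{enumerate}
\item If no $H_i$ is a minor of a fan, then $\D_n\ge c\log n$ w.h.p., for some constant $c>0$.
\item If every $H_i$ has a $C_m$ minor and $0<\epsilon<1$, then $\D_n\ge(1-\epsilon)D_m(n)$ w.h.p.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{1.} Let $s=\lceil c\log n\rceil$, and apply Lemma~\ref{lem:cone} to the $s!/2$ paths on $[s]$. This gives $\pr(\D_n<s)\le2(8\Gamma)^s/n$, which tends to 0 if $c<1/\log(8\Gamma)$.

\textbf{2.} Let $s=\lceil(1-\epsilon)D_m(n)\rceil$, and apply Lemma~\ref{lem:cone} to the short forests on $[s]$, whose cones lie in $\ex(C_m)\subseteq\G$. By Lemma~\ref{lem:forests} and~\eqref{eq:scale}, $\pr(\D_n<s)\le n^{-\epsilon+o(1)}$.
\end{proof}

\noindent
The first part applies to the outerplanar graphs $\ex(K_4,K_{2,3})$, since fans are outerplanar.

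\section{Blocks at a vertex in $\ex(C_m)$}\label{sec:blocks}

A \emph{flower} of size $j$ is a connected graph $F\in\G$ on $\{0,1,\dots,j\}$ in which every block contains the root $0$. We write $|F|=j$, and $d(F)$ for the degree of the root.

The following count takes the place of the classification of blocks in~\cite{GMN}. Steps (a) and (b) are standard: (b) is a crude form of Dirac's bound on paths in 2-connected graphs~\cite{dirac}, and depth-first search is used in this way in the theory of tree-depth~\cite{NO}.

\begin{lem}\label{lem:flowers}
In the class $\ex(C_m)$ there is a constant $K$ such that, for all $k\ge1$,
$$
\sum_{F:\,d(F)\ge k}\frac{2^{|F|}}{|F|!}\le\sum_{s\ge k}\frac{K^sf_s}{s!},
$$
where the first sum runs over flowers.
\end{lem}

\begin{proof}
For each flower $F$ fix a depth-first search tree $T$ rooted at $0$. Thus $T$ is a spanning tree, and every edge of $F$ joins a vertex to one of its ancestors in $T$. Let $S$ be the set of nonzero vertices lying on the paths of $T$ from $0$ to the neighbours of $0$ in $F$. Note that $|S|\ge d(F)$, and recall that all cycles of $F$ have length less than $m$.

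\smallskip
(a) \emph{At most $2^{m|F|}$ flowers have the same tree $T$.} Indeed, a vertex can be adjacent only to those of its ancestors that are at distance less than $m$ in $T$.

\smallskip
(b) \emph{$T$ has at most $m^2$ levels.} Let $P$ be a path in $T$ that starts at $0$ and has at least two edges. The blocks of $F$ meet only at $0$, so $P$ lies in one 2-connected block, and some cycle $Z$ passes through both ends of $P$. The vertices of $Z$ cut $P$ into fewer than $m$ subpaths. Each of these is a single edge or forms a cycle with an arc of $Z$, so its length is less than $m$.

\smallskip
(c) \emph{The forest $T[S]$ is short.} A vertex of $S$ that is not adjacent to $0$ in $F$ has its parent and one of its children in $S$. So both ends of a maximal path of $T[S]$ are adjacent to $0$ in $F$. If the path has an edge, it forms a cycle with $0$, and hence has at most $m-2$ vertices.

\smallskip
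The tree $T$ is determined by the forest $T[S]$, by the set of children of $0$, which is a subset of $S$, and by the rooted trees hanging from the vertices of $S$. By (b) and (c), the trees $T$ with $|S|=s$ therefore have exponential generating function at most $2^sf_s\,t_{m^2}(x)^s/s!$, where $x>0$ marks the nonzero vertices. By (a), the lemma follows on taking $x=2^{m+1}$ and $K=2\,t_{m^2}(x)$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Let $v$ be a vertex of $G\in\G$. We call the union of the blocks containing $v$ the \emph{flower at $v$}. Let $W\cup\{v\}$ be its vertex set, with $v\notin W$, and let $G_0$ be obtained from $G$ by deleting its edges. Then $v$ is isolated in $G_0$. The vertices of $W$ lie in distinct components of $G_0$, since otherwise some cycle of $G$ would have edges both inside and outside the flower, whereas every cycle lies in one block. Consequently, if we add to $G_0$ any graph of $\G$ on $W\cup\{v\}$, each block of the union lies in one of the two parts, and the union is in $\G$.

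The next lemma encodes an ordering of $W$ as a path between two known vertices, as in Joyal's proof of Cayley's formula~\cite{joyal}.

\begin{lem}\label{lem:path}
For every $v\in[n]$ and $k\ge1$, a random graph from $\G_n$ satisfies
$$
\pr(\deg v\ge k)\le\sum_{F:\,d(F)\ge k}\frac{1}{(|F|-1)!},
$$
where the sum runs over flowers.
\end{lem}

\begin{proof}
Fix $j\ge1$, and let $\B_n$ consist of the graphs $G\in\G_n$ with $\deg v\ge k$ and $|W|=j$. Given such a graph, let $z$ be the smallest vertex other than $v$ in the component of $v$. Exactly one vertex $u\in W$ lies in the same component of $G_0$ as $z$. For each of the $(j-1)!$ orderings $u_1,\dots,u_j$ of $W$ with $u_j=u$, we form a pair $(G',F)$:
\begin{itemize}
\item $G'\in\G_n$ is $G_0$ together with the path $vu_1\cdots u_j$;
\item $F$ is the flower of $G$ at $v$, with $v,u_1,\dots,u_j$ renamed $0,1,\dots,j$.
\end{itemize}
The component of $v$ has the same vertex set in $G'$ as in $G$, so $G'$ determines $z$. The new edges are bridges separating $v$ from $z$, so every path from $v$ to $z$ in $G'$ begins with $v,u_1,\dots,u_j$. Thus $G'$ determines the ordering and $G_0$, and then $F$ determines $G$. It follows that
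$$
|\B_n|\,(j-1)!\le|\G_n|\cdot\#\{F:\ |F|=j,\ d(F)\ge k\}.
$$
Now divide by $|\G_n|\,(j-1)!$ and sum over $j$.
\end{proof}

\begin{thm}\label{th:upper}
For every $m\ge3$ and $\epsilon>0$, the class $\ex(C_m)$ satisfies
$$
\D_n\le(1+\epsilon)D_m(n)\qquad\hbox{w.h.p.}
$$
\end{thm}

\begin{proof}
Let $k=\lceil(1+\epsilon)D_m(n)\rceil$. Since $1/(j-1)!\le2^j/j!$, Lemmas~\ref{lem:path} and~\ref{lem:flowers} give
$$
\pr(\D_n\ge k)\le n\sum_{s\ge k}\frac{K^sf_s}{s!}.
$$
By Lemma~\ref{lem:forests}, the term with index $s$ is at most $q^s$, where $q=\exp(b-c_m^{-1}\log^{(\ell)}k)$ and $b$ is a constant. For large $n$ we have $q\le1/2$, so by~\eqref{eq:scale} the probability is at most $2nq^k=n^{-\epsilon+o(1)}$.
\end{proof}

\noindent{\it Remark.}
In the proof of Lemma~\ref{lem:path}, $v$ has degree one in $G'$, so there are at most $(n-1)|\G_{n-1}|$ possibilities for $G'$. Taking $k=1$, and adding the graphs in which $v$ is isolated, we obtain
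$$
|\G_n|\le|\G_{n-1}|+(n-1)|\G_{n-1}|\sum_{s\ge1}K^sf_s/s!
$$
in $\ex(C_m)$. The series converges by Lemma~\ref{lem:forests}, so this proves Lemma~\ref{lem:ratio} for $\ex(C_m)$.

\medskip
For outerplanar graphs the flowers can be counted directly, using the usual decomposition of a polygon dissection at a vertex (compare~\cite{DGN}, where a sharper result is proved). Let $a_r$ be the number of ways of adding pairwise non-crossing chords to a path with $r\ge1$ edges whose vertices lie in order on a circle. These are the Schr\"oder numbers $1,2,6,22,\dots$; for $r\ge2$, $a_r$ is twice the number of dissections of an $(r+1)$-gon. It is classical (see~\cite{FN}) that, with $\rho=3-2\sqrt2$,
$$
A(x)=\sum_{r\ge1}a_rx^r=\frac{1-x-\sqrt{1-6x+x^2}}{2},\qquad
a_r=\Theta(\rho^{-r}r^{-3/2}),\qquad A(\rho)=\sqrt2-1.
$$

\begin{thm}\label{th:outer}
For outerplanar graphs, $\D_n\le4\log n$ w.h.p.
\end{thm}

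\begin{proof}
A 2-connected outerplanar graph on $\{0,\dots,j\}$ consists of a unique Hamilton cycle, which can be chosen in $j!/2$ ways, and non-crossing chords. Deleting $0$ leaves a path with chords. If $0$ has degree $d$, its neighbours cut this path into $d-1$ subpaths, and each remaining chord lies within one of them. So these graphs have exponential generating function $\frac x2A(x)^{d-1}$, where $x$ marks the nonzero vertices. A flower is a set of such blocks and of single edges at $0$. Hence
$$
\sum_F\frac{2^{d(F)}\rho^{|F|}}{|F|!}
=\exp\Big(2\rho+\frac\rho2\sum_{d\ge2}2^dA(\rho)^{d-1}\Big)=:M,
$$
and $M$ is finite because $2A(\rho)<1$. Thus at most $M2^{-k}\rho^{-j}j!$ flowers of size $j$ have $d(F)\ge k$. On the other hand, for $j\ge2$ there are at least $j!\,a_{j-1}/2$ flowers of size $j$, as we see by counting the single blocks with $d=2$.

Now fix $v$ and $k\ge2$, and condition on $W$ and $G_0$. Any flower on $W\cup\{v\}$ with root $v$ can be added to $G_0$, and it is then the flower at $v$. So the flower at $v$ is uniformly distributed. If $j=|W|\le1$ then $\deg v<k$. Otherwise the conditional probability that $\deg v\ge k$ is at most
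$$
\frac{2M\,2^{-k}\rho^{-j}}{a_{j-1}}=O(j^{3/2}2^{-k}).
$$
Therefore $\pr(\D_n\ge k)=O(n^{5/2}2^{-k})$. This tends to 0 for $k=\lceil4\log n\rceil$, since $4\log2>5/2$.
\end{proof}

\section{Conclusion and open problems}\label{sec:end}

Theorems~\ref{th:lower}, \ref{th:upper} and~\ref{th:outer} give all the statements in the introduction. We end with three questions.

\begin{enumerate}
\item It is conjectured in~\cite{GMN} that $\D_n=O(\log n)$ w.h.p.\ whenever the excluded minors are 2-connected. Lemma~\ref{lem:path} is valid in every such class, but its right-hand side diverges already for outerplanar graphs. Is there a substitute for it that proves the conjecture?

\item It is also asked in~\cite{GMN} whether $\D_n=o(\log n)$ w.h.p.\ in $\ex(H)$ when $H$ is a 2-connected minor of a fan. Theorem~\ref{th:upper} answers this for cycles. For other $H$ the blocks may contain long cycles, so steps (a) and (b) of Lemma~\ref{lem:flowers} would have to be replaced.

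\item Our estimates ignore factors $e^{O(s)}$, so they do not distinguish $\ex(C_{2\ell+1})$ from $\ex(C_{2\ell+2})$ when $\ell\ge2$. What is the second-order term of $\D_n$ in these classes?
\end{enumerate}

\end{document}
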